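\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{exa}[Th]{Example}

\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Toric symbols and closed formulas for the canonical basis of irreducible highest weight $U_q(\mathfrak{gl}_{\infty})$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We call a symbol toric if its rows lift to a chain in a Bruhat interval which is a lattice. For every level and every multicharge, we give a closed formula for the canonical basis element of a toric symbol and show that this element is monomial. This covers the Leclerc--Miyachi formula and both higher level formulas of Jacon and Lacabanne. We prove that the toric symbols form the largest class, stable under repeating all rows, for which every nonzero coefficient is a power of $q$. When the charges differ by at most one, they are exactly the symbols with this property.
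\end{abstract}

\section{Introduction}

An irreducible highest weight $U_q(\mathfrak{gl}_\infty)$-module of level $l$ embeds in a Fock space whose basis consists of symbols with $l$ rows. Its canonical basis elements $G(S)$ are labelled by the standard symbols. Their coefficients are the graded decomposition numbers of complex Ariki--Koike algebras at a parameter which is not a root of unity \cite{BK}. They can be computed recursively \cite{LT}, but closed formulas are known in few cases.

For $l=2$, Leclerc and Miyachi \cite{LM} found such a formula for all standard symbols. At higher levels, Jacon and Lacabanne \cite{JL} treated two families. The first consists of the ordered symbols, one in each block. The second, which is the subject of their main theorem, is defined by a condition $(\heartsuit)$: the Leclerc--Miyachi injections between the rows must be compatible with composition. This is restrictive. For instance, it forces the rows containing a given entry to be consecutive. In all these cases $G(S)$ is monomial, and it is \emph{multiplicity free}, meaning that each nonzero coefficient is a power of $q$.

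Our purpose is to find the natural range of formulas of this kind. It comes from the toric Richardson varieties, recently classified by Gorsky, Kim and Sherman-Bennett \cite{GKS}. We obtain the following results.

\begin{itemize}
\item In Theorem \ref{main}, we give a closed formula for $G(S)$, and prove that it is monomial, for every toric symbol $S$. The level and the multicharge are arbitrary.
\item In Theorem \ref{range}, we show that $S$ is toric if and only if, for every $n$, repeating each row of $S$ exactly $n$ times gives a multiplicity free element. We also show that one Bruhat interval, read off from $S$, decides the question. It follows that the ordered symbols and the symbols satisfying $(\heartsuit)$ are toric.
\item In Theorem \ref{rect}, we show that no repetition is needed when the charges differ by at most one. For these multicharges, our formula computes all the multiplicity free canonical basis elements.
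\end{itemize}
We expect the last statement to hold for every multicharge, but we have not proved this.

Section \ref{sec:fock} fixes the notation. In Section \ref{sec:removal}, we give two reductions and relate the canonical basis to Bruhat intervals. The three theorems are proved in the three parts of Section \ref{sec:comp}, and some remarks end the paper.

\section{The Fock space and its canonical basis}\label{sec:fock}

We use the conventions of \cite[\S 2]{JL}, to which we refer for more details.

\subsection{Symbols}

Adding the same integer to all the entries of all the symbols does not affect the canonical basis. We may therefore assume that each row contains all the integers $\leq 0$, omit these, and work with $U_q(\mathfrak{gl}_N)$ for $N$ large. Write $[N]=\{1,\ldots,N\}$.

A \emph{multicharge} is then a sequence $\bv=(v_1,\ldots,v_l)$ with $N>v_1\geq\cdots\geq v_l>0$. A \emph{symbol} is a sequence $S=(\beta^1,\ldots,\beta^l)$ of subsets of $[N]$ with $|\beta^r|=v_r$. These are its rows, listed from top to bottom. The symbol is \emph{standard} if, for all $r<l$ and $j\leq v_{r+1}$, the $j$th smallest entry of $\beta^r$ is at most that of $\beta^{r+1}$. The empty symbol is $\emptyset_\bv=([v_1],\ldots,[v_l])$, and the \emph{size} of $S$ is the sum of its entries minus that of $\emptyset_\bv$. We write $m_x$ for the number of rows containing $x$. A \emph{block} is the set of symbols with given $m_1,\ldots,m_N$. Rows of the same cardinality are compared entrywise.

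At $i\in[N-1]$, a row $B$ has \emph{type} $0$, $-$, $+$ or $2$ according as $B\cap\{i,i+1\}$ is $\varnothing$, $\{i\}$, $\{i+1\}$ or $\{i,i+1\}$. We set $\langle B,i\rangle=1$ in type $-$, $\langle B,i\rangle=-1$ in type $+$, and $\langle B,i\rangle=0$ otherwise.

\subsection{Monomial and canonical bases}

The Fock space $\mathcal{F}_\bv=V(\Lambda_{v_1})\otimes\cdots\otimes V(\Lambda_{v_l})$ has the symbols as a basis. For $T=(\gamma^1,\ldots,\gamma^l)$, we have
\begin{equation}\label{eq:F}
F_i^{(a)}\,T=\sum_U q^{N(U)}\,T^U,\qquad N(U)=\sum_{r<s,\ r\in U,\ s\notin U}\langle\gamma^s,i\rangle .
\end{equation}
Here $U$ runs over the sets of $a$ rows of type $-$, and $T^U$ is obtained by changing $i$ into $i+1$ in these rows.

Let $V_\bv$ be the submodule generated by $\emptyset_\bv$. For $S$ standard, $G(S)=\sum_T\alpha_{S,T}(q)T$ is the unique bar invariant element of $V_\bv$ congruent to $S$ modulo $q$. It is \emph{monomial} if it is the image of $\emptyset_\bv$ under a product of divided powers. We use two consequences of Lusztig's positivity theorem \cite[14.4.11, 14.4.13]{Lu}.
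\begin{enumerate}[label=(P\arabic*)]
\item The coefficients of $F_i^{(a)}G(S)$ in the canonical basis are bar invariant elements of $\mathbb{N}[q,q^{-1}]$.
\item The embedding $V(\lambda+\mu)\to V(\lambda)\otimes V(\mu)$ sends each canonical basis element to an $\mathbb{N}[q,q^{-1}]$-combination of tensor products of canonical basis elements.
\end{enumerate}
In particular, $G(S)$ is multiplicity free if and only if $\alpha_{S,T}(1)\leq 1$ for all $T$.

Let $G_1(S)\in\bigotimes_r\bigwedge^{v_r}\mathbb{C}^N$ be the specialization of $G(S)$ at $q=1$. At $q=1$ the order of the tensor factors plays no role. So $G_1(S)$ is invariant under permutations of rows of equal cardinality. Moreover, if we fix the values of \emph{any} set of rows in $G_1(S)$, then by (P2) we get a sum of specialized canonical basis elements of lower level.

\section{Removal results and Bruhat intervals}\label{sec:removal}

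\subsection{Two reductions}

Both lemmas below are of a familiar kind, and we include their short proofs. For $x\in\mathcal{F}_\bv$, write $x=\sum_B x_B\otimes B$ according to the last row. Let $S^-$ be $S$ with its last row removed.

\begin{lemma}\label{row}
Let $S$ be standard. Then $G(S)_B=0$ unless $B\leq\beta^l$, and $G(S)_{\beta^l}=G(S^-)$.
\end{lemma}

\begin{proof}
Put $V'=V_{(v_1,\ldots,v_{l-1})}$. By \cite[27.3]{Lu}, the bar involution of $V_\bv$ extends to $V'\otimes V(\Lambda_{v_l})$, with $\overline{x\otimes B}\in\overline{x}\otimes B+\sum_{B'<B}V'\otimes B'$. So if $B$ is maximal with $G(S)_B\neq0$, then $G(S)_B$ is bar invariant. Modulo $q$, it equals $S^-$ if $B=\beta^l$, and $0$ otherwise. The second case is impossible for a nonzero bar invariant element.
\end{proof}

\begin{Def}
A standard symbol is \emph{reducible at $i$} if it has a row of type $+$, no row of type $+$ lies above a row of type $-$, and the types $0$ and $2$ do not both occur. Its \emph{reduction} is obtained by changing $i+1$ into $i$ in all the rows of type $+$.
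\end{Def}

\begin{lemma}\label{red}
Let $S$ be reducible at $i$, with $a$ rows of type $+$ and reduction $S'$. Then $S'$ is standard and $G(S)=F_i^{(a)}G(S')$. Moreover, $G(S)$ is multiplicity free if and only if $G(S')$ is.
\end{lemma}

\begin{proof}
The signature rule gives $S'=\widetilde{E}_i^aS$, so $S'$ is standard. In its block, $m_{i+1}=0$ or $m_i=l$, so no row has type $+$. By \eqref{eq:F}, $F_i^{(a)}$ sends the symbols of this block to nonzero vectors with disjoint supports, whose nonzero coefficients are nonnegative powers of $q$. Also $F_i^{(a)}S'\equiv S$ modulo $q$. Both claims follow.
\end{proof}

\subsection{Symbols which are standard on an interval}

Let $u\leq w$ in the Bruhat order of $\mathfrak{S}_N$, and write $\sigma[k]=\{\sigma(1),\ldots,\sigma(k)\}$. As in standard monomial theory, a symbol $S$ is \emph{standard on $[u,w]$} if there is a chain
\[
u\leq\sigma_1\leq\cdots\leq\sigma_l\leq w\qquad\text{with}\qquad\beta^r=\sigma_r[v_r].
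\]
Such a symbol is standard.

Let $R_{u,w}$ be the closed Richardson variety in the variety of complete flags of $\mathbb{C}^N$, and $R^\circ_{u,w}$ the open one. They are irreducible, and $R_{u,w}$ is normal. The Pl\"ucker coordinate $\Delta_B$ is nonzero on $R_{u,w}$ exactly when $B$ belongs to
\[
\mathcal{M}_{u,w}=\{\sigma[k]\mid u\leq\sigma\leq w,\ 0<k<N\},
\]
see \cite[\S1]{BL}. For a flag $p$, let $p_k=\sum_{|B|=k}\Delta_B(p)B$. Let $V_{u,w}$ be the span of the vectors $p_{v_1}\otimes\cdots\otimes p_{v_l}$ for $p\in R_{u,w}$.

Let $(G^*_S)$ be the basis dual to $(G_1(S))$. As $\bv$ varies, these elements form a basis of the multihomogeneous coordinate ring of the flag variety. Its structure constants are nonnegative by (P2). The product $\Delta_T$ of the Pl\"ucker coordinates of the rows of $T$ equals $\sum_S\alpha_{S,T}(1)G^*_S$.

For Grassmannians, the compatibility with the canonical basis in the next statement is due to Lam \cite{Lam}.

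\begin{Prop}\label{rich}
The elements $G_1(S)$, for $S$ standard on $[u,w]$, form a basis of $V_{u,w}$.
\end{Prop}

\begin{proof}
We first show that $V_{u,w}$ is spanned by canonical basis elements. Suppose that each $k\in[N-1]$ occurs in $\bv$, so that the corresponding line bundle is ample. By \cite[\S2]{BL}, the intersection $R_{1,w}\cap R_{u,w_0}$ is reduced, and the ideal sheaf of $R_{1,w}\cup R_{u,w_0}$ twisted by this bundle has no $H^1$. So a section vanishing on $R_{u,w}$ is the sum of one vanishing on $R_{1,w}$ and one vanishing on $R_{u,w_0}$. Dually, $V_{u,w}=V_{1,w}\cap V_{u,w_0}$. These are a Demazure module and an opposite Demazure module, and both are spanned by canonical basis elements \cite{K1}.

In general, form $\bv^+$ by adding one copy of each $k\in[N-1]$ to $\bv$. Contracting the new tensor factors with the $\Delta_{w[k]}$ gives a map $\kappa\colon V^+_{1,w}\to V_{1,w}$. It commutes with the $E_i$ and matches the extremal vectors. By \cite[Lemma 8.2.1]{K2}, the canonical basis elements in a Demazure module are the nonzero images of its extremal vector under the canonical basis of $U^+$. Hence $\kappa$ sends each of them to a canonical basis element or to $0$. As no $\Delta_{w[k]}$ is zero on $R_{u,w}$, we have $\kappa(V^+_{u,w})=V_{u,w}$. This proves the first claim.

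Consequently, $G_1(S)\in V_{u,w}$ if and only if $G^*_S$ is nonzero on $R_{u,w}$. In particular, $G^*_{S'}$ vanishes on $R_{1,\sigma}$ unless the last row of $S'$ is at most $\sigma[v_l]$. By Lemma \ref{row}, $G^*_{S^-}\Delta_{\beta^l}-G^*_S$ only involves symbols $S'$ with last row greater than $\beta^l$. Thus
\begin{equation}\label{eq:dual}
G^*_S=G^*_{S^-}\,\Delta_{\beta^l}\quad\text{on }R_{1,\sigma},\qquad\text{whenever }\sigma[v_l]=\beta^l .
\end{equation}
Let $S$ be standard on $[u,w]$. By induction on $l$, the element $G^*_{S^-}$ is nonzero on $R_{u,\sigma_l}$. So is $\Delta_{\beta^l}$, and therefore so is $G^*_S$. Hence $G_1(S)\in V_{u,w}$.

Finally, the $\Delta_S$ with $S$ standard on $[u,w]$ form a basis of the sections of the line bundle on $R_{u,w}$ \cite[\S7]{BL}. Their number is thus $\dim V_{u,w}$.
\end{proof}

\section{Computation of canonical basis elements}\label{sec:comp}

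\subsection{Toric symbols}

By \cite[Theorems 1.1 and 1.2]{GKS}, the following are equivalent: $[u,w]$ is a lattice; it has no subinterval isomorphic to the Bruhat order of $\mathfrak{S}_3$; the variety $R^\circ_{u,w}$ is a torus. In this case the action of this torus on itself extends to $R_{u,w}$. We then call $[u,w]$ \emph{toric}.

\begin{Def}
A symbol is \emph{toric} if it is standard on some toric interval.
\end{Def}

Fix $u\leq w$ and a reduced expression $w=s_{i_\ell}\cdots s_{i_1}$. Let $J\subset[\ell]$ index its rightmost reduced subexpression for $u$. A \emph{path} is a sequence of rows $B_0=[k],B_1,\ldots,B_\ell$ subject to the following rules. If $B_{j-1}$ is not of type $-$ at $i_j$, then $B_j=B_{j-1}$. If it is of type $-$, it may stay or \emph{move} to $s_{i_j}B_{j-1}$, and it must move when $j\in J$.

Lemma \ref{paths} below shows that, for $[u,w]$ toric, each $B\in\mathcal{M}_{u,w}$ is the end of exactly one path $(B_j)$. Let $\pi(B)\in\{0,1\}^\ell$ record the steps at which this path moves. For $B,B'\in\mathcal{M}_{u,w}$, set
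\[
n(B,B')=\sum_{j=1}^{\ell}\pi_j(B)\,\bigl(1-\pi_j(B')\bigr)\,\langle B'_{j-1},i_j\rangle .
\]
For a symbol $T=(\gamma^1,\ldots,\gamma^l)$ with rows in $\mathcal{M}_{u,w}$, set
\[
\pi(T)=\sum_r\pi(\gamma^r),\qquad n(T)=\sum_{r<s}n(\gamma^r,\gamma^s).
\]

\begin{Th}\label{main}
Let $S$ be standard on the toric interval $[u,w]$, and write $\pi(S)=(a_1,\ldots,a_\ell)$. Let $C(S)$ be the set of symbols $T$ with rows in $\mathcal{M}_{u,w}$ such that $\pi(T)=\pi(S)$. Then
\[
G(S)=\sum_{T\in C(S)}q^{n(T)}\,T=F_{i_\ell}^{(a_\ell)}\cdots F_{i_1}^{(a_1)}\,\emptyset_\bv .
\]
In particular, $G(S)$ is monomial and multiplicity free.
\end{Th}

\begin{exa}\label{ex}
Take the toric interval $[1324,4231]$, with $w=s_1s_2s_3s_2s_1$ and $J=\{2\}$. The vectors $\pi(B)$ are as follows.
\[
\begin{array}{r|c@{\qquad}r|c@{\qquad}r|c}
1&00000&13&01000&123&00000\\
2&00001&14&01100&124&00100\\
3&11000&23&01001&134&00110\\
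4&11100&24&01101&234&00111
\end{array}
\]
Let $\bv=(3,3,1,1)$ and $S=(123,134,2,4)$. The chain $1324\leq1342\leq2341\leq4231$ shows that $S$ is toric. It is not ordered. It does not satisfy $(\heartsuit)$ either, since $2$ lies in the first and third rows but not in the second. We find $\pi(S)=(1,1,2,1,1)$, so
\[
G(S)=F_1F_2F_3^{(2)}F_2F_1\,\emptyset_\bv .
\]
The sixteen elements of $C(S)$ come from four independent changes: replace the rows $123,4$ by $124,3$; replace the rows $134,2$ by $234,1$; exchange the two long rows; exchange the two short rows. The exponent $n(T)$ is the number of changes made. The symbol $(134,234,1,2)$ is in the same block and has its rows in $\mathcal{M}_{u,w}$, but it does not occur.
\end{exa}

The theorem will follow from Proposition \ref{rich} and one more lemma. Following Marsh and Rietsch \cite{MR}, let $g(t)=g_\ell\cdots g_1$, where $g_j$ acts on the coordinates $i_j,i_j+1$ by
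\[
\begin{pmatrix}0&-1\\1&0\end{pmatrix}\ \text{ if }j\in J,\qquad
\begin{pmatrix}1&0\\t_j&1\end{pmatrix}\ \text{ if }j\notin J .
\]
As the $t_j$ run over $\mathbb{C}^\times$, the flag of $g(t)$ runs over a dense open subset of $R^\circ_{u,w}$. Parts (1) and (2) below can be found in \cite[\S2]{GKS}.

\begin{lemma}\label{paths}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $j\in J$, the row $B_{j-1}$ of a path is never of type $+$ at $i_j$.
\item $\Delta_B(g(t))$ is the sum, over the paths ending at $B$, of the product of the $t_j$ for the steps $j\notin J$ at which the path moves. Different paths give different monomials.
\item If $[u,w]$ is toric, each $B\in\mathcal{M}_{u,w}$ is the end of exactly one path.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) and (2) by induction on $\ell$. The step is immediate if $\ell\notin J$. Let $\ell\in J$ and $s=s_{i_\ell}$, so that $u\not\leq sw$. By induction, $B_{\ell-1}=\sigma[k]$ for some $\sigma\in[su,sw]$. If $s\sigma<\sigma$, the lifting property gives $u\leq\sigma\leq sw$, which is false. So $s\sigma>\sigma$, and $B_{\ell-1}$ is not of type $+$. The matrix $g_\ell$ fixes the rows of types $0$ and $2$ and moves those of type $-$, without sign. This gives the formula in (2). A path is determined by its moves outside $J$, so the monomials are distinct.

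For (3), let $\mathbb{T}$ be the torus $R^\circ_{u,w}$. Since $R_{u,w}$ is normal, its $k$th Pl\"ucker line bundle admits a $\mathbb{T}$-linearization. The diagonal torus of $GL_N$ is connected, so it acts on $\mathbb{T}$ by translations. Therefore $\mathbb{T}$ preserves its weight spaces on sections, which are the lines $\mathbb{C}\Delta_B$. The zero locus of $\Delta_B$ is thus $\mathbb{T}$-stable, and does not meet $R^\circ_{u,w}$. So $\Delta_B(g(t))$ has no zero with all $t_j\neq0$, and it is a monomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\ba=\pi(T_0)$, where $T_0$ is any symbol with rows in $\mathcal{M}_{u,w}$. Put $A_\ba=F_{i_\ell}^{(a_\ell)}\cdots F_{i_1}^{(a_1)}\emptyset_\bv$, and expand it one step at a time using \eqref{eq:F}.

We claim that in each term every row follows a path. Assume this before a step $j\in J$. By Lemma \ref{paths}(1), the number of rows of type $-$ is then $m_{i_j}-m_{i_j+1}$, which depends only on $a_1,\ldots,a_{j-1}$. The paths of $T_0$ show that this number is $a_j$. So all the rows of type $-$ move, as required. Adding the exponents in \eqref{eq:F}, we get
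\begin{equation}\label{eq:A}
A_\ba=\sum_{\pi(T)=\ba}q^{n(T)}\,T .
\end{equation}

The same argument shows that $\ba$ is determined by the $a_j$ with $j\notin J$. By Lemma \ref{paths}(2), the specializations $A_\ba(1)$ are then the coefficients of the polynomial $g(t)\emptyset_\bv$. They have disjoint supports, so they form a basis of $V_{u,w}$.

By (P1), $A_\ba=\sum c_{S'}(q)G(S')$ with $c_{S'}\in\mathbb{N}[q,q^{-1}]$ bar invariant. Suppose $c_{S'}\neq0$. Then $G_1(S')\in V_{u,w}$ by Proposition \ref{rich}, and by positivity its support lies in that of $A_\ba$. Hence it is proportional to $A_\ba(1)$. So there is only one such $S'$, and $c_{S'}(1)=1$, which forces $c_{S'}=1$. The $A_\ba$ are therefore exactly the $G(S')$ with $S'$ standard on $[u,w]$. Since $S$ occurs in $G(S)$, formula \eqref{eq:A} gives $G(S)=A_{\pi(S)}$.
\end{proof}

\begin{Rem}
By \eqref{eq:A} at level $2$, the symbol $(\gamma^r,\gamma^s)$ occurs in $G(S')$ for exactly one $S'$ standard on $[u,w]$. Then $n(\gamma^r,\gamma^s)$ is the number of pairs permuted in the Leclerc--Miyachi formula for $S'$. Thus $n(T)$ is the sum of the level $2$ exponents over all pairs of rows.
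\end{Rem}

\subsection{The range of the formula}

Let $S$ be standard, and let $S^{[n]}$ be the standard symbol of level $nl$ obtained by repeating each row $n$ times. By Proposition \ref{rich}, $S$ is standard on $[1,w_0]$. Choose $w_S$ minimal such that $S$ is standard on $[1,w_S]$, and then $u_S$ maximal such that $S$ is standard on $[u_S,w_S]$.

\begin{Th}\label{range}
For a standard symbol $S$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $S$ is toric.
\item The interval $[u_S,w_S]$ is a lattice.
\item $G(S^{[n]})$ is multiplicity free for all $n\geq1$.
\end{enumerate}
\end{Th}

In particular, being toric does not depend on the choice of $N$.

\begin{Cor}
Ordered symbols and standard symbols satisfying $(\heartsuit)$ are toric. In particular, so are all standard symbols of level $2$.
\end{Cor}

\begin{proof}
Both classes are stable under $S\mapsto S^{[n]}$. For $(\heartsuit)$, this is because the injection between two equal rows is the identity. The formulas of \cite[\S4.1, \S4.2]{JL} contain each symbol at most once, so (c) holds.
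\end{proof}

Example \ref{ex} shows that the inclusion is strict. We now prepare the proof of the theorem. Let $X$ be the variety of partial flags whose dimensions are the $v_r$, and let $\pr$ be the projection from complete flags to $X$. Let $W^P\subset\mathfrak{S}_N$ be the corresponding set of minimal coset representatives. For $w\in W^P$ and $u\leq w$, the map $\pr$ embeds $R^\circ_{u,w}$ in $X$, and the images partition $X$ \cite{KLS}. We call them the \emph{strata}. They are the orbits of symplectic leaves of the standard Poisson structure under the diagonal torus \cite[Theorem 0.4]{GY}.

Let $\mathcal{A}$ be the multihomogeneous coordinate ring of $X$. It has a basis $\mathcal{B}$ consisting of the $G^*_{S'}$, where $S'$ has any level and its charges are among the $v_r$.

\begin{lemma}\label{poisson}
If an ideal of $\mathcal{A}$ is spanned by a subset of $\mathcal{B}$, its zero locus in $X$ is a union of strata.
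\end{lemma}

\begin{proof}
The ring $\mathcal{A}$ is the specialization of the quantum coordinate ring $\bigoplus_\lambda V(\lambda)^*$, whose commutator induces the standard Poisson structure on $X$. By (P2), a structure constant of the dual canonical basis which vanishes at $q=1$ is zero. The same subset therefore spans a two-sided ideal of the quantum ring, and our ideal is a Poisson ideal. It is also stable under the diagonal torus. So its zero locus is a union of torus orbits of symplectic leaves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Clearly (b) implies (a). If $S$ is standard on an interval then so is $S^{[n]}$, so (a) implies (c) by Theorem \ref{main}. Assume (c), and write $u=u_S$, $w=w_S$ and $\phi_n=G^*_{S^{[n]}}$.

First, $\phi_{n+n'}$ occurs in the expansion of $\phi_n\phi_{n'}$ in $\mathcal{B}$. Indeed, \eqref{eq:dual} gives $\phi_n=G^*_{(S^-)^{[n]}}\Delta_{\beta^l}^n$ on $R_{1,\sigma_l}$, so this follows from positivity by induction on $l$.

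Let $D$ be the set of $\theta\in\mathcal{B}$ such that some $\phi_n$ occurs in $\theta\theta'$ for some $\theta'\in\mathcal{B}$. Positivity gives three properties.
\begin{enumerate}[label=(\roman*)]
\item The span $\mathcal{J}$ of $\mathcal{B}\setminus D$ is an ideal, and it contains no power of $\phi_1$.
\item An element of $D$ occurs in each product of two elements of $D$.
\item No $\theta\in D$ has coefficient at least $2$ in a product $\Delta_T$. Otherwise, choose $S'$ such that $\phi_n$ occurs in $\theta G^*_{S'}$. Then $\phi_n$ has coefficient at least $2$ in $\Delta_T\Delta_{S'}$, against (c).
\end{enumerate}
If two distinct elements $\theta,\theta'\in D$ occurred in $\Delta_T$, then $\Delta_T^2$ would contain $2\theta\theta'$, contradicting (ii) and (iii). So, modulo $\mathcal{J}$, each $\Delta_T$ is zero or an element of $D$. Hence each ideal $\mathcal{J}+\Delta_B\mathcal{A}$ is spanned by a subset of $\mathcal{B}$.

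By (i), the Nullstellensatz and Lemma \ref{poisson}, there is a stratum $\Sigma=\pr(R^\circ_{u',w'})$, with $w'\in W^P$, on which $\mathcal{J}$ vanishes and $\phi_1$ does not. By Lemma \ref{poisson} for $\mathcal{J}+\Delta_B\mathcal{A}$, each Pl\"ucker coordinate of $X$ is either zero on $\Sigma$ or nowhere zero on it. Thus $\Sigma$ embeds in a torus and contains no affine line. In Deodhar's decomposition of $R^\circ_{u',w'}$, the open piece is a torus and every other piece contains an affine line \cite{De}. Therefore $[u',w']$ is toric. By Proposition \ref{rich}, $S$ is standard on it.

It remains to show that $(u',w')=(u,w)$. Replacing each $\sigma_r$ by its minimal coset representative shows that $w\in W^P$. By Proposition \ref{rich}, the ideal of $\pr(R_{u,w})$ is spanned by a subset of $\mathcal{B}$ and contains no $\phi_n$. So it lies in $\mathcal{J}$, and $\Sigma\subset\pr(R_{u,w})$. This gives $w'\leq w$, hence $w'=w$ by minimality. Over the Schubert cell of $w$ in $X$, the restriction of $\pr$ to $R_{1,w}$ is injective. So $R^\circ_{u',w}\subset R_{u,w}$, that is $u'\geq u$, and $u'=u$ by maximality.
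\end{proof}

\subsection{Almost constant multicharges}

\begin{Th}\label{rect}
Assume that $v_1-v_l\leq1$, and let $S$ be standard. Then $G(S)$ is multiplicity free if and only if $S$ is toric. If $v_1=v_l$, this holds if and only if a sequence of reductions turns $S$ into $\emptyset_\bv$.
\end{Th}

\begin{exa}
The symbol $(123,145,356)$ is not reducible at any $i$. So it is not toric, and its canonical basis element is not multiplicity free.
\end{exa}

The proof needs several intermediate results. The main point is that a multiplicity free element is governed by a triangulation of a polygon. This picture is inspired by the duals of webs in \cite{FKK}, and the folding used below is familiar from Temperley--Lieb immanants \cite{RS}. Until the final proof, all the $v_r$ are equal to $k$.

Consider a polygon with vertices $0,1,\ldots,N$, where $N$ is identified with $0$ and side $x$ joins $x-1$ to $x$. A row $B$ has the height function $h_B(x)=|B\cap[x]|$. At level $2$, the theorem of \cite{LM} describes the support of $G(S)$ as follows. The sides with $m_x=1$ are matched by noncrossing arcs. These cut the polygon into \emph{regions}, whose adjacency graph is a tree. A symbol $(B,B')$ of the block occurs exactly when $d=h_B-h_{B'}$ is constant on each region. Up to a constant, $d$ can be any function on regions which changes by $\pm1$ across each arc.

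Now let $T$ occur in some $G(S)$ of level $l$, and let $h,h'$ be the heights of two of its rows. \emph{Folding at $j$} replaces them by $\max(h,h'+j)$ and $\min(h,h'+j)$, up to constants. It changes $d=h-h'$ into $|d-j|$. By (P2) and the level $2$ case, the result still occurs in $G(S)$. If $\min d<j<\max d$, folding decreases the \emph{energy} $\sum_r\sum_{x,y}(h_r(x)-h_r(y))^2$. So repeated folding leads to a symbol in which each $d$ takes at most two values. Its rows $I_0,\ldots,I_{l-1}$ are given, up to order, by
\[
h_{I_r}(x)=\left\lceil (m_1+\cdots+m_x-r)/l\right\rceil .
\]
This is the ordered symbol of the block. It therefore occurs in every canonical basis element of the block.

From now on $G(S)$ is multiplicity free, with support $\cC$. A \emph{slice} of $\cC$ is a nonempty set obtained by fixing some of the rows and forgetting them. By (P2) and the previous paragraph, each slice is the support of a \emph{single} multiplicity free canonical basis element. In particular, each slice of level $2$ has its own matching.

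A \emph{node} over the vertex $x$ is a pair $a=(x,j)$ with $j\in\mathbb{Z}$, where $(N,j)=(0,j+k)$. Put $a(B)=h_B(x)+j$ and $a+1=(x,j+1)$. Let $c(a)$ be the sum of the $a(B)$ over the rows of any symbol of the block. If $c(a)\leq c(b)$, then $b(I_r)-a(I_r)$ counts the integers congruent to $r$ modulo $l$ in $[c(a),c(b)-1]$. We read the index of $I_r$ modulo $l$.

Write $a\preceq b$ if $a(B)\leq b(B)$ for all rows $B$ occurring in $\cC$. Let $\sim$ and $\prec$ be the associated equivalence and strict order. A \emph{cover} is a pair $a\prec b$ with no node strictly in between. Two vertices are \emph{glued} if they carry equivalent nodes. They are \emph{linked} if they carry nodes with $a\preceq b\preceq a+1$; all nodes over them are then comparable. Consecutive vertices are linked. So are the vertices of $a\preceq b$ when $c(b)-c(a)\leq1$. We say that $\cC$ is \emph{triangulated} by $\cT$ if $\cT$ is a triangulation of the polygon whose edges join linked vertices. Every slice is then triangulated by $\cT$.

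\begin{lemma}\label{ear}
If $0<m_i,m_{i+1}<l$ and the vertices $i-1$ and $i+1$ are linked, then $S$ is reducible at $i$.
\end{lemma}

\begin{proof}
The types $0$ and $2$ do not both occur in $\cC$. So $S$ has a row of type $+$. For the same reason, the slice through a row of type $+$ and a row of type $-$ must match side $i$ with side $i+1$. We may thus exchange $i$ and $i+1$ between these rows and stay in $\cC$. If the row of type $-$ were the lower one, this would increase it and fix the rows below it. This contradicts Lemma \ref{row}, applied repeatedly.
\end{proof}

\begin{lemma}\label{tri}
Suppose that $\cC$ is triangulated by $\cT$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The preorder is generated by the relations $a\preceq b$, where $c(a)\leq c(b)$ and $a,b$ lie over the ends of an edge of $\cT$. In particular, a cover $a\prec b$ satisfies $b\preceq a+1$.
\item Let $(a,b)$ be a cover or an equivalence, and let $a'\preceq b'$. If the two underlying diagonals cross, then $a'\preceq e\preceq b'$ for some translate $e$ of $a$ or $b$.
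\item Let $(a,b)$ be a cover with $c(b)-c(a)<l$. Take a sequence of nodes from $a$ to $b$, with consecutive terms comparable and all values of $c$ in $[c(a),c(b)]$. Then some step joins the values $c(a)$ and $c(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call a row admissible if it satisfies the listed relations. On each triangle, an admissible height function agrees with some $h_{I_r}$ up to a constant. So an admissible row can be completed, one triangle at a time, to a symbol of the block with admissible rows.

We claim that every such symbol lies in $\cC$. Folding preserves admissibility and leads to the ordered symbol. So it suffices to show that a slice of level $2$ contains all the admissible pairs in its block. For such a pair, $d$ changes by $0$ or $\pm1$ along each edge of $\cT$, and by parity the block decides which. Each triangle has zero or two edges of the second kind. Crossing these edges defines a noncrossing matching, on whose regions $d$ is constant. So the number of admissible pairs is at most the cardinality of the slice, and the claim follows.

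The heights of the rows of $\cC$ are thus all the integer solutions of a system of difference inequalities. Any difference inequality which they satisfy follows by adding those along a path. This is (1).

(2) The chains given by (1) project to two paths in $\cT$, which must share a vertex. Each node of the first chain is equivalent to $a$ or $b$.

(3) By (1), we may refine the sequence so that its steps lie over edges. Each vertex carries at most one node in the given range of $c$. Consider the subgraph of $\cT$ induced on the vertices which do. Call an edge special if it joins the class of $a$ to that of $b$. As $(a,b)$ is a cover, each triangle of the subgraph has zero or two special edges. Every cycle of the subgraph is a sum of its triangles modulo $2$. The increasing chain from $a$ to $b$ has one special edge, so every path from $a$ to $b$ has an odd number of them.
\end{proof}

For $Z\subset\mathbb{Z}/l$, let $\cC_Z$ be the slice obtained by fixing the rows $I_s$ for $s\in Z$. Denote its preorder by $\preceq_Z$; it contains $\preceq$. Its function $c_Z$ is obtained from $c$ by collapsing the steps from $j$ to $j+1$ for $j\in Z$. Hence
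\begin{equation}\label{eq:win}
i-1,\,j\notin Z,\quad c(a),c(b)\in[i,j],\quad a\preceq_Ze\preceq_Zb\quad\Longrightarrow\quad c(e)\in[i,j].
\end{equation}
We say that $s$ \emph{avoids} $[i,j]$ if it is not congruent to any of $i-1,i,\ldots,j$.

\begin{lemma}\label{local}
If $s$ avoids $[i,j]$, then $\preceq$ and $\preceq_s$ agree on the nodes with $c\in[i,j]$.
\end{lemma}

\begin{proof}
Let $a\preceq_sb$ be such nodes, so that $\epsilon=c(b)-c(a)$ lies in $[0,l-3]$. Suppose $a\not\preceq b$. For $T\in\cC$, put $\delta_r=b(\gamma^r)-a(\gamma^r)$. Choose $T$ of minimal energy with some $\delta_r<0$, and normalize its heights $h_r$ to vanish at the vertex of $a$.

Let $\delta_r\geq\delta_t$ and $d=h_r-h_t$. Folding at an integer outside the open interval $(0,\delta_r-\delta_t)$ preserves $\{\delta_r,\delta_t\}$. By minimality, $d$ takes at most two values if $\delta_r=\delta_t$, and $0\leq d\leq\delta_r-\delta_t$ otherwise. If $\delta_r-\delta_t\geq2$, folding at $1$ replaces them by $\delta_r-1$ and $\delta_t+1$, and this must remove every negative value. Since $\sum\delta_r=\epsilon$, it follows that one row has $\delta=-1$, exactly $\epsilon+1$ rows have $\delta=1$, and the others have $\delta=0$.

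Let $h$ be the height of a row with $\delta=0$, and let $H$ be the sum of the $\epsilon+2$ heights with $\delta\neq0$. The inequalities above give
\[
(\epsilon+2)h-1\leq H\leq(\epsilon+2)h+\epsilon+1 .
\]
Folding these $\epsilon+2$ rows among themselves produces the heights $\lceil(H-t)/(\epsilon+2)\rceil$ for $0\leq t\leq\epsilon+1$. The first $\epsilon+1$ lie between $h$ and $h+1$, and the last lies between $h-1$ and $h$. So we have reached the ordered symbol. By decreasing normalized height, its rows are $I_{c(a)},\ldots,I_{c(a)+l-1}$. The rows of $T$ with $\delta=0$ are therefore $I_{c(b)+1},\ldots,I_{c(a)+l-2}$. One of them is $I_s$, which contradicts $a\preceq_sb$.
\end{proof}

In the next proof, $[2]_q$ and $[3]_q$ are quantum integers.

\begin{lemma}\label{three}
Let $l=3$ and $0<m_x<3$ for all $x$. Assume that the supports of the multiplicity free elements of level $3$ and smaller size are triangulated. Then $S$ is reducible.
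\end{lemma}

\begin{proof}
Suppose not. The last row $I$ of $S$ is of type $+$ at some $i$. As $S$ is not reducible, its types are $(2,0,+)$, $(0,2,+)$ or $(+,-,+)$. So $(m_i,m_{i+1})=(1,2)$. Write $F_iG(S)=\sum c_U(q)G(U)$.

We claim that $\sum c_U(1)\leq2$. This sum is at most the coefficient of the ordered symbol in $F_iG_1(S)$, to which at most three symbols contribute. One of them is the ordered symbol of the block of $S$. Its row of type $-$ is $I_{c(a)}$, where $a=(i-1,0)$. If all three contribute, the slice $\cC_{c(a)+1}$ matches $i$ with $i+1$. Lemma \ref{local} then shows that $i-1$ and $i+1$ are glued, which contradicts Lemma \ref{ear}.

The set of rows $B\leq I$ is stable under $F_i$, so each $U$ has last row at most $I$. Taking the component of $I$ and using Lemma \ref{row}, we get
\[
\sum_{U\text{ with last row }I}c_U\,G(U^-)=G(S)_{s_iI}+q^{-1}F_iG(S^-).
\]
Both terms on the right are nonnegative in the canonical basis. Also $F_iG(S^-)\neq0$, because the ordered symbol in the block of $S^-$ has a row of type $-$. So some $c_U$ dominates $q^{-1}f$, where $f\in\mathbb{N}[q,q^{-1}]$ is nonzero and bar invariant. Since $c_U$ is bar invariant and $c_U(1)\leq2$, we get $c_U=[2]_q$. Hence $F_iG(S)=[2]_qG(U)$.

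Let $S'=\widetilde{E}_iS$, obtained by changing $i+1$ into $i$ in the last row. In its block, the only negative exponent in \eqref{eq:F} is $-1$, from the types $(-,-,+)$ to the types $(-,+,+)$. Reducing modulo $q$ gives
\[
F_iG(S')=G(S)+\sum n_T\,G(T),
\]
with $n_T\in\mathbb{N}$ and $T$ of types $(-,+,+)$. By Lemma \ref{red}, the $F_iG(T)$ are $[3]_q$ times distinct canonical basis elements. Applying $F_i$ to the last equation shows that $[2]_q$ divides $[3]_qn_T$. So $n_T=0$, and $G(S)=F_iG(S')$.

Every symbol in the block of $S'$ has a row of type $-$. Thus $G(S')$ is multiplicity free, and its support $\cC'$ is triangulated. No slice of level $2$ of $\cC'$ matches $i$ with $i+1$, as this would give a multiplicity in $G(S)$. Work in $\cC'$, and let $b=(i,0)$. In the slice $\cC'_{c(b)+1}$, both sides $i$ and $i+1$ carry an arc, so the region of the vertex $i$ contains another vertex $y$. This vertex carries a node with the same value of $c$ as $b$. By Lemma \ref{local}, $i$ and $y$ are glued in $\cC'$.

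We may assume that $iy$ is an edge of the triangulation. Indeed, by Lemma \ref{tri}(1), a path of glued vertices joins $i$ to $y$. If $x,z,x'$ are consecutive on a shortest one, we shorten it by replacing the fan at $z$ between $x$ and $x'$ with the fan at $x$. Contracting $iy$ now gives triangulations of the polygons $i+1,\ldots,y$ and $y,\ldots,i-1$. The operator $F_i$ only changes heights at $i$, and by at most one. So these triangulations, with the triangles $(i-1,i,y)$ and $(i,i+1,y)$, triangulate $\cC$. A triangulation has an ear at a vertex other than $0$, so Lemma \ref{ear} gives a contradiction.
\end{proof}

\begin{lemma}\label{four}
Let $l\geq4$ and $0<m_x<l$ for all $x$. Assume that the slices of level less than $l$ are triangulated. Then $S$ is reducible.
\end{lemma}

\begin{proof}
Call $(a,b)$ \emph{short} if it is a cover or an equivalence, and its \emph{length} $c(b)-c(a)$ is at most $l-3$. There is then an $s$ avoiding $[c(a),c(b)]$. By \eqref{eq:win} and Lemma \ref{local}, the pair is still a cover or an equivalence for $\preceq_s$, and the classes of $a$ and $b$ are unchanged. We proceed in four steps.

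\smallskip
\emph{Step 1. A short pair of length at least $2$ is a cover for $\preceq_t$ whenever $c(a)\leq t<c(b)$.}

Suppose $a\prec_te\prec_tb$. Apply Lemma \ref{tri}(1) to $\cC_{\{s,t\}}$, using a triangulation of $\cC_s$. We get a chain from $a$ through $e$ to $b$ whose steps are comparable for $\preceq_s$. By \eqref{eq:win}, its values of $c$ lie in $[c(a),c(b)]$. The value $c(b)$ does not occur up to $e$, and $c(a)$ does not occur from $e$ on. This contradicts Lemma \ref{tri}(3) for $\cC_s$.

It follows that \emph{a short pair of length other than $2$ satisfies $b\preceq a+1$}. This is clear for length at most $1$. For length at least $3$, take $t=c(a)+1$. Then $b\preceq_ta+1$ by Lemma \ref{tri}(1), and Lemma \ref{local} applies because $t$ avoids $[c(b),c(a)+l]$.

\smallskip
\emph{Step 2. If two short pairs $(a,b)$ and $(a',b')$ cross, a vertex of one is glued to a vertex of the other.}

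Suppose not, and take $s$ as above for $(a,b)$. By Lemma \ref{tri}(2), $a'\prec_se\prec_sb'$ for a translate $e$ of $a$ or $b$. If $b'\preceq a'+1$, we find a second translate $e'$ in the same way, with
\[
e\prec_sb'\prec_se'\prec_sa'+1\prec_se+1 .
\]
One of $(e,e')$ and $(e',e+1)$ is a translate of the cover $(a,b)$, which is absurd. So $(a',b')$ has length $2$, and by symmetry so has $(a,b)$. In particular $l\geq5$.

After translating or exchanging the pairs and shifting the numbering, we may assume that $a,a',b,b'$ have $c=0,1,2,3$. Taking $s=3$ gives $e=b$, so $a'\prec b$ by Lemma \ref{local}. By Step 1, $(a,b)$ is a cover for $\preceq_0$. So Lemma \ref{tri}(2) and \eqref{eq:win} give $b\preceq_0b'$ or $a'\preceq_0a$. In the first case $b\prec b'$ by Lemma \ref{local}, and $(a',b')$ is not a cover. In the second case, apply Lemma \ref{tri}(1) to $\cC_{\{0,3\}}$ with a triangulation of $\cC_3$. It joins $a$ to $a'$ through nodes with $c\in\{0,1\}$. Appending $b$ contradicts Lemma \ref{tri}(3) for $\cC_3$.

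\smallskip
\emph{Step 3. A minimal polygon.}

Choose $0\leq x<y\leq N$, with $y-x\geq2$ minimal, such that $x$ and $y$ carry a short pair. This is possible because $0$ and $N$ do. Let $x<z<y$. Then $z$ is not glued to another vertex of $[x,y]$. Suppose that $z$ and $z'\neq z$ carry a short pair. If $z'\in[x,y]$, then $z'=z\pm1$ by minimality. Otherwise, by Step 2, $z'$ is glued to $x$ or $y$, and by minimality this vertex is $z\pm1$. In particular, $z$ is glued to no other vertex at all.

The \emph{residue} of a vertex is the class modulo $l$ of the values of $c$ over it. Let $K=[i,j]$ be an interval of residues with $2\leq|K|\leq l-2$. Consider the slice in which only $I_{i-1}$ and $I_j$ vary. For these two rows, $d$ takes one value at the vertices with residue in $K$ and another value elsewhere. Apply Lemma \ref{tri}(1) to this slice, with a triangulation of some $\cC_s$ where $s$ avoids $K$. By \eqref{eq:win} and Lemma \ref{local}, two vertices of a region with residues in $K$ are joined by short pairs whose residues stay in $K$. The same holds for the complement of $K$.

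Cut $x,\ldots,y$ into maximal runs according to whether the residue lies in $K$. By the last two paragraphs, a run containing neither $x$ nor $y$ is a whole region. So the two sides bounding it are matched, and two such runs cannot be adjacent. Let $\Pi$ be the cyclic sequence $x,\ldots,y$, with $y$ omitted if it is glued to $x$. We have proved:
\begin{equation}\label{eq:star}
\text{for every such $K$, the vertices of $\Pi$ with residue in $K$ are cyclically consecutive.}
\end{equation}
Note also that neighbours in $\Pi$ have different residues.

\smallskip
\emph{Step 4. Two vertices at distance $2$ in $[x,y]$ are linked.} By Lemma \ref{ear}, this will finish the proof.

Suppose first that the residues in $\Pi$ are distinct. By \eqref{eq:star}, they are cyclically increasing or decreasing. In the increasing case, the nodes $e_z=(z,0)$ satisfy $e_x\prec\cdots\prec e_y$ and $c(e_y)\leq c(e_x)+l$. The short pair cannot be $(e_x,e_y)$, so it is $(e_y,e_x+1)$ up to translation. Hence $e_x\preceq e_{x+2}\preceq e_x+1$. The decreasing case is the same, with the nodes $(z,-z)$.

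Suppose now that two vertices of $\Pi$ have the same residue, say $1$. Apply \eqref{eq:star} to $\{0,1\}$ and $\{1,2\}$. One of the two parts of $\Pi$ between these vertices has residues in $\{0,1\}$, and the other in $\{1,2\}$. By \eqref{eq:star} for $\{-1,0\}$ and $\{2,3\}$, the residues $0$ and $2$ occur once each. So $\Pi$ is the quadrilateral $x,\ldots,x+3$, and its sides join linked vertices. It carries nodes $e\prec p\prec e'$ and $e\prec p'\prec e'$, each step increasing $c$ by $1$. If $p\sim p'$ or $e'\preceq e+1$, we are done.

Otherwise some $T\in\cC$ has a row with $e'-e=2$, and some $T'\in\cC$ has a row with $p\neq p'$. In any symbol, each of $p-e$, $p'-e$, $e'-p$, $e'-p'$ is nonzero on exactly one row. So we may assume that, in both $T$ and $T'$, the four nodes agree on each of the last $l-2$ rows. Since $x$ and $x+3$ are linked, in a slice of level $2$ at most one arc joins one of the sides $x+1,x+2,x+3$ to a side outside $\Pi$. We can therefore fold outside $\Pi$ without changing anything on $\Pi$, until the outer parts of the rows are those of the $I_r$. We can also exchange the outer parts of two rows with the same value of $h(x+3)-h(x)$. So we may assume that $T$ and $T'$ have the same last $l-2$ rows.

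Then $T$ and $T'$ lie in one slice of level $2$. In its tree of regions, $e,p,e',p'$ is a closed walk with steps of length at most $1$. The symbol $T$ shows that $e$ and $e'$ are at distance $2$, and $T'$ shows the same for $p$ and $p'$. This is impossible in a tree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rect}]
Let $v_1=v_l$ and let $G(S)$ be multiplicity free. We show that $\cC$ is triangulated, and that $S$ is reducible unless it is empty. We use induction on the level and then on the size. The empty symbol is clear.

Suppose that $S$ is neither empty nor reducible. Then no $i$ satisfies $m_i=0<m_{i+1}$ or $m_i<l=m_{i+1}$. So the $x$ with $m_x=l$ come first and those with $m_x=0$ come last. After a shift and a change of $N$, we have $0<m_x<l$ for all $x$. This is impossible for $l=1$. For $l=2$, an innermost arc and Lemma \ref{ear} give a contradiction. For $l\geq3$, so do Lemmas \ref{three} and \ref{four}.

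So $S$ is reducible at some $i$. By Lemma \ref{red} and induction, the support $\cC'$ attached to its reduction is triangulated. In $\cC'$, the vertex $i$ is glued to a neighbour. Contracting this side gives a triangulation of the polygon without $i$. Since $F_i$ only changes heights at $i$, adding the triangle $(i-1,i,i+1)$ triangulates $\cC$. This completes the induction.

Thus a sequence of reductions turns $S$ into $\emptyset_\bv$. Any such sequence also applies to $S^{[n]}$, so it implies that $S$ is toric, by Lemma \ref{red} and Theorem \ref{range}. Together with Theorem \ref{main}, this settles the case $v_1=v_l$.

Finally, let $v_1-v_l=1$. For a symbol $T$, let $\widehat{T}$ be obtained by adding the entry $N+1$ to the $j$ short rows. Its multicharge $\widehat{\bv}$ is constant. By the branching rule, the part of $V_{\widehat{\bv}}$ with $m_{N+1}=j$ is an irreducible $U_q(\mathfrak{gl}_N)$-module, generated by $G(\widehat{\emptyset_\bv})$. Consider the map sending $\widehat{T}$ to $T$ and the other symbols to $0$. It is $U_q(\mathfrak{gl}_N)$-linear and sends this generator to $\emptyset_\bv$. So it commutes with the bar involutions and sends $G(\widehat{S})$ to $G(S)$. Since $G_1(\widehat{S})$ is symmetric in the rows, $G(S)$ is multiplicity free if and only if $G(\widehat{S})$ is. This construction commutes with repeating rows, so the result follows from the constant case and Theorem \ref{range}.
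\end{proof}

\section{Additional remarks}

By \cite{BK}, a monomial in the divided powers is the class of a graded projective module over any field. If it is a canonical basis element, this module is indecomposable. So, for a toric symbol, Theorem \ref{main} gives a column of the graded decomposition matrix of the cyclotomic quiver Hecke algebra of type $A_\infty$ in every characteristic.

Toric intervals can be large. The hypercubes of \cite{ELPSW} have length of order $N\log N$, and Theorem \ref{main} applies to every chain in them and to every multicharge. For such intervals, $\pi$ is a finer invariant than the block, as Example \ref{ex} already shows.

The triangulations in the proof of Theorem \ref{rect} are dual to webs without cycles. For two column rectangles, Cummings \cite{Cu} showed that such webs label the smooth components of Springer fibers.

One question remains open. When $l\geq3$ and $v_1-v_l\geq2$, we do not know whether $S$ must be toric if $G(S)$ alone is multiplicity free. By Theorem \ref{range}, this amounts to asking whether multiplicity freeness always passes from $S$ to $S^{[n]}$.

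\end{document}
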